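\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nil}{{\rm Nil}_3}
\newcommand{\Min}{\mathbb L^3}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Bernstein type theorems for timelike minimal graphs]{Bernstein type theorems for timelike minimal graphs in the three-dimensional Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entire timelike minimal graphs in the Lorentzian Heisenberg group are studied. If the normal Gauss map has limits at the two ends of a time slice, then these limits satisfy a sharp inequality. In the case of equality the graph is determined by its Cauchy data on any half-line, and it is one of an explicit family of translation invariant graphs if one of the limits is approached exponentially. Moreover, every nontrivial compactly supported perturbation of the hyperbolic paraboloid breaks down in finite time. The same results hold for timelike constant mean curvature graphs in the Minkowski space.
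\end{abstract}
\maketitle

\section{Introduction}
The Abresch-Rosenberg differential \cite{AR} has made a global theory of constant mean curvature surfaces in homogeneous three-manifolds possible. A central result of this theory is the solution of the Bernstein problem in the Riemannian Heisenberg group $\Nil$ by Fern\'andez-Mira \cite{FM}, who classified the entire minimal graphs by that differential. Dorfmeister-Inoguchi-Kobayashi \cite{DIK} gave another proof by loop groups.

Kiyohara-Kobayashi \cite{KK} developed the loop group method for timelike minimal surfaces in $\Nil$ with the Lorentzian metric
\[
 -dx_1^2+dx_2^2+\left(dx_3+\tfrac12(x_2dx_1-x_1dx_2)\right)^2,
\]
and related them to timelike constant mean curvature surfaces in the Minkowski space $\Min$, for which see \cite{DIT,BS}. Singularities and dual surfaces were studied subsequently in \cite{AK,MV}. These theories are local, and the Bernstein problem has a different nature here. A timelike minimal graph solves a quasilinear wave equation, so arbitrary Cauchy data generate a local solution. In $\Min$ even the plane has many compactly supported perturbations which are entire timelike minimal graphs, see \cite{Mil}. For timelike surfaces of non-zero constant mean curvature, the closest global results known to us are the Heinz type estimates of \cite{HKKT}, which assume a growth bound on the gradient, and the work of Wong \cite{Wong} on rotational solutions and small perturbations of the expanding ones.

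In this paper we will show that the mere existence of a graph for all time is a strong constraint in $\Nil$. No smallness, symmetry or growth condition away from the initial line will be assumed. For a graph $x_3=u(x_1,x_2)$ set
\[
 G=(G_1,G_2)=\left(u_{x_1}+\tfrac{x_2}2,\ u_{x_2}-\tfrac{x_1}2\right),\qquad c=\frac{G_1}{\sqrt{1+G_2^2}}.
\]
The map $G$ is the normal Gauss map in a chart. Suppose that an entire timelike minimal graph has limiting timelike values of $G(0,x_2)$ as $x_2\to\pm\infty$, and let $c_\pm$ be the corresponding limits of $c$. Our main results are the following.
\begin{enumerate}
\item One has $c_-\le c_+$ (Theorem \ref{thm:ineq}). Every pair $-1<c_-<c_+<1$ is realized by an infinite dimensional family of entire graphs with the same Cauchy data outside a compact set (Theorem \ref{thm:exist}).
\item If $c_-=c_+$, then the Abresch-Rosenberg differential is non-negative, and among such graphs the given one is determined by its Cauchy data on any half-line (Theorem \ref{thm:unique}).
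\item If $c_-=c_+=c$ and one of the two limits of $G$ is approached exponentially, then the graph is a left translate of
\begin{equation}\label{eq:model}
 \Pc_c:\quad x_3=-\frac{x_1x_2}2+c\int_0^{x_1}\sqrt{1+r^2}\,dr
\end{equation}
(Theorem \ref{thm:Bernstein}).
\end{enumerate}
The surface $\Pc_0$ is the hyperbolic paraboloid of \cite[Section 6.2]{KK}. For compactly supported perturbations of $\Pc_c$, existence in one time direction already forces the perturbation to vanish (Theorem \ref{thm:compact}). A Bernstein theorem for graphs over a vertical plane is given in Theorem \ref{thm:horizontal}. We do not parametrize all entire graphs: the case $c_-<c_+$ is not classified, and we do not know the weakest decay under which (3) holds.

The inequality in (1) is elementary, and the difficulty lies in the case of equality. Each null ray of the surface carries a Weyl function of the spectral parameter. Equality says, in effect, that these functions agree at a single point. The main step, Theorem \ref{thm:Weyl}, shows that they then agree identically. This is immediate if any two null rays have a common future, but rays may be separated by a horizon, as in \cite{Wong}. To handle this, in Section \ref{sc:rep} we will replace the Iwasawa decomposition by a linear integral equation, for which the horizon is exactly the place where a certain operator reaches norm one. The equation is of Gel'fand-Levitan-Marchenko type, and we use the method of operator identities of L.~Sakhnovich \cite{LS}. Weyl functions have been applied to Goursat problems by A.~Sakhnovich, see \cite{AS}. Examples will be given in Section \ref{sc:ex}, and in Appendix \ref{sc:app} we will translate the results to $\Min$.

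\section{Timelike minimal graphs in $\Nil$}
In this section we will describe a graph by two angles and prove the inequality $c_-\le c_+$. All surfaces are smooth. We write
\[
 [v,w]=v_1w_2-v_2w_1,\qquad e(\theta)=(\cos\theta,\sin\theta).
\]

\subsection{Graphs and model graphs}
We use the orthonormal left invariant frame $E_1=\partial_{x_1}-\frac{x_2}2\partial_{x_3}$, $E_2=\partial_{x_2}+\frac{x_1}2\partial_{x_3}$, $E_3=\partial_{x_3}$. The graph of $u$ is timelike if and only if $W^2:=1-G_1^2+G_2^2>0$. Its unit normal is then $(G_1E_1-G_2E_2+E_3)/W$, and it is minimal if and only if
\begin{equation}\label{eq:min}
 \partial_{x_1}(G_1/W)=\partial_{x_2}(G_2/W).
\end{equation}
There are unique angles $\alpha,\beta$ with $0<\beta-\alpha<\pi$ and $0<\alpha+\beta<\pi$ such that
\[
 G_1=\frac{\cos(\alpha+\beta)}{\sin(\beta-\alpha)},\qquad G_2=-\cot(\beta-\alpha).
\]
Then $|\alpha|<\pi/2$, $0<\beta<\pi$ and $c=\cos(\alpha+\beta)$. The null directions of the graph are
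\begin{equation}\label{eq:null}
 E_1+\cos2\alpha\,E_2-\sin2\alpha\,E_3,\qquad E_1+\cos2\beta\,E_2+\sin2\beta\,E_3.
\end{equation}
Their integral curves will be called \textit{right} and \textit{left curves}, respectively. We identify the graph with its domain. Null curves are defined for all values of $x_1$ in the domain, because $|dx_2/dx_1|\le1$ on them. Since $\cos2\alpha>\cos2\beta$, a right curve crosses a left curve at most once, and from left to right.

For $|c|<1$ the graph $\Pc_c$ has $G=(c\sqrt{1+x_1^2},-x_1)$ and solves \eqref{eq:min}. Its left translates will be called \textit{model graphs}. Every non-vertical timelike tangent plane is tangent to exactly one model graph. On $\Pc_c$ the angles depend only on $x_1$, the sum $\alpha+\beta$ is constant, and $\beta-\alpha\to0$ as $x_1\to\infty$. The right and left curves of $\Pc_c$ are
\begin{equation}\label{eq:modelnull}
 x_2=c\sqrt{1+x_1^2}\pm\sqrt{1-c^2}\,\operatorname{arsinh}x_1+{\rm const}.
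\end{equation}

\subsection{Nonlinear Dirac equation}
Let $f$ parametrize a timelike minimal graph by null coordinates $(s,t)$, where $s$ and $t$ increase with $x_1$ along right and left curves, respectively. Define $\xi=|\xi|e(\alpha)$ and $\eta=|\eta|e(\beta)$ by
\begin{equation}\label{eq:spinor}
 f^{-1}f_s=2(|\xi|^2,\xi_1^2-\xi_2^2,-2\xi_1\xi_2),\qquad
 f^{-1}f_t=2(|\eta|^2,\eta_1^2-\eta_2^2,2\eta_1\eta_2).
\end{equation}
Denote these vectors by $\phi$ and $\psi$. By the Levi-Civita connection in \cite[Section 2.1]{KK}, the minimal surface equation $\nabla_{\partial_t}f_s=0$ reads
\[
 \phi_t=\tfrac12(\psi_2\phi_3+\psi_3\phi_2,\ \psi_1\phi_3+\psi_3\phi_1,\ \phi_1\psi_2-\phi_2\psi_1),
\]
and the same equation holds with $(\phi,\psi,t)$ replaced by $(\psi,\phi,s)$. Substituting \eqref{eq:spinor}, we obtain
\begin{equation}\label{eq:Dirac}
 \xi_t=h\eta,\qquad \eta_s=h\xi,\qquad h=[\xi,\eta]>0.
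\end{equation}
This is the nonlinear Dirac equation of \cite{KK} in real form. It is also the classical Gross-Neveu equation, whose integrability goes back to \cite{NP}. It implies
\begin{equation}\label{eq:angle}
\begin{aligned}
 d\alpha/dx_1&=\tfrac12\sin^2(\beta-\alpha)&&\text{along left curves},\\
 d\beta/dx_1&=-\tfrac12\sin^2(\beta-\alpha)&&\text{along right curves}.
\end{aligned}
\end{equation}
The functions
\[
 Q=[\xi,\xi_s]=|\xi|^2\alpha_s,\qquad R=[\eta_t,\eta]=-|\eta|^2\beta_t
\]
satisfy $Q_t=R_s=0$. Up to constant factors, $Q\,ds^2$ and $R\,dt^2$ are the null components of the Abresch-Rosenberg differential. We call the differential \textit{non-negative} if $Q,R\ge0$, as is the case on the model graphs.

\subsection{Asymptotic velocities}
From now on $\Sigma$ is a timelike minimal graph whose domain is $\R^2$ or the half-plane $\{x_1\ge0\}$.

\begin{Lemma}\label{lem:vel}
On every null curve the velocity $\lim_{x_1\to\infty}x_2/x_1$ exists. If all null curves have the same velocity $\cos2p$, where $0\le p\le\pi/2$, then $\alpha\le p\le\beta$ on $\Sigma$.
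\end{Lemma}
\begin{proof}
Along a left curve, $\alpha$ increases to a limit $\alpha_\infty\in[-\pi/2,\pi/2]$ and $\int^\infty\sin^2(\beta-\alpha)\,dx_1<\infty$. Since $|\cos2\beta-\cos2\alpha|\le2|\sin(\beta-\alpha)|$, the mean of $dx_2/dx_1=\cos2\beta$ converges to $\cos2\alpha_\infty$. If this equals $\cos2p$, then $\alpha\le\alpha_\infty=\pm p\le p$. In the same way, along a right curve $\beta$ decreases to some $\beta_\infty\in[0,\pi]$ and the velocity is $\cos2\beta_\infty$. If this equals $\cos2p$, then $\beta\ge\beta_\infty\in\{p,\pi-p\}$, and so $\beta\ge p$.
\end{proof}

\begin{Definition}
We call $\Sigma$ \textit{future flat} if all its null curves have the same velocity. An entire graph is \textit{past flat} if its image under the isometry $\rho(x)=(-x_1,-x_2,x_3)$ is future flat, and \textit{flat} if it is both. We say that $\Sigma$ \textit{has ends} $c_\pm$ if $G(0,x_2)$ has limits with $W^2>0$ as $x_2\to\pm\infty$, and $c(0,x_2)\to c_\pm$.
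\end{Definition}

Flatness in this sense does not refer to curvature. The isometry $\rho$ replaces $c_\pm$ by $-c_\mp$. It acts on \eqref{eq:Dirac} by $(s,t)\mapsto(-s,-t)$ and $(\alpha,\beta)\mapsto(-\alpha,\pi-\beta)$.

\begin{Theorem}\label{thm:ineq}
If $\Sigma$ has ends $c_\pm$, then $c_-\le c_+$ and all velocities lie in $[c_-,c_+]$. In particular, if $c_-=c_+$, then $\Sigma$ is future flat, and it is flat if it is entire.
\end{Theorem}
\begin{proof}
Let $\alpha_0(x_1),\beta_0(x_1)$ be the angles of the model graph given by the limit of $G$ at $-\infty$. Both tend to the angle $p$ with $\cos2p=c_-$. By \eqref{eq:angle} and Gronwall's inequality,
\begin{equation}\label{eq:conv}
 (\alpha,\beta)(x_1,x_2)\to(\alpha_0,\beta_0)(x_1)\quad\text{as }x_2\to-\infty,
\end{equation}
locally uniformly in $x_1$. Given $\epsilon>0$, we can therefore choose $T$ and $X$ such that $\alpha$ and $\beta$ are within $\epsilon$ of $p$ on $\{x_1=T,\ x_2\le X\}$. Let $\gamma$ be a left curve through this half-line. Every right curve which meets $\gamma$ after time $T$ also passes through the half-line. Hence \eqref{eq:angle} gives $p-\epsilon\le\alpha<\beta\le p+\epsilon$ on $\gamma$ for $x_1\ge T$, and the velocity of $\gamma$ is at least $c_--2\epsilon$.

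Any given null curve lies to the right of such a $\gamma$ at time $T$, and it stays there. Thus its velocity is at least $c_-$. The upper bound is proved in the same way with right curves at the other end. For the last assertion apply $\rho$.
\end{proof}

\section{Weierstrass type representation on the maximal domain}\label{sc:rep}
In this section we will recover the surface from two null rays by a linear integral equation.

Fix $P\in\Sigma$, and parametrize the future right and left rays from $P$ by $s$ and $t$, both equal to $x_1-x_1(P)$. Extending $s$ along left curves and $t$ along right curves gives null coordinates on the closed region $J^+(P)$ between the rays. They identify $J^+(P)$ with a relatively open subset $\D_P$ of the quadrant $[0,\infty)^2$. This set contains both axes, and it is a \textit{lower set}, that is, with $(s,t)$ it contains $[0,s]\times[0,t]$. At its boundary, which we call the \textit{horizon}, we have $x_1\to\infty$.

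\subsection{A linear system}
Let $Y(\sigma,\tau)$ be a smooth real kernel on the quadrant, and let $Y_{s,t}:L^2(0,t)\to L^2(0,s)$ be the corresponding integral operator. Put
\[
 M=M_{s,t}=\begin{pmatrix}I&-Y_{s,t}\\-Y_{s,t}^T&I\end{pmatrix}\quad\text{on }L^2(0,s)\oplus L^2(0,t),
\]
and $\D=\{(s,t)\mid\|Y_{s,t}\|<1\}$. Then $\D$ is an open lower set on which $M>0$. At a boundary point of $\D$ we have $M\ge0$, and $\ker M$ is non-zero and finite dimensional. The pairing $\langle\cdot,\cdot\rangle$ is always extended bilinearly to complex functions. For a pair $w=(w_1,w_2)$ of smooth functions on $[0,\infty)$, set
\[
 \tilde w(s,t)=\big((M^{-1}w)_1(s),\ (M^{-1}w)_2(t)\big).
\]
Let $K$ be the kernel of the upper right block of $M_{s,t}^{-1}$, and put $H(s,t)=K(s,t)$.

\begin{Lemma}\label{lem:lin}
\mbox{}
\begin{enumerate}
\item On $\D$, the pair $\tilde w$ solves $\partial_t\tilde w_1=H\tilde w_2$, $\partial_s\tilde w_2=H\tilde w_1$, with $\tilde w_1(s,0)=w_1(s)$ and $\tilde w_2(0,t)=w_2(t)$.
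\item $d\langle w,M^{-1}w'\rangle=\tilde w_1\tilde w_1'\,ds+\tilde w_2\tilde w_2'\,dt$.
\item If $w$ is not orthogonal to $\ker M$ at a boundary point of $\D$, then $\langle\bar w,M^{-1}w\rangle\to\infty$ at that point.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $z=M^{-1}w$. Differentiating $Mz=w$ gives
\[
 M\partial_tz=z_2(t)\,(Y(\cdot,t),0),\qquad M\partial_sz=z_1(s)\,(0,Y(s,\cdot)).
\]
Since $K$ is the kernel of $(I-YY^T)^{-1}Y=Y(I-Y^TY)^{-1}$, we obtain (1). Inserting the same formulas into the derivative of $\langle w,M^{-1}w'\rangle$ gives (2).

For (3), take a real $\omega$ in the kernel with $\langle w,\omega\rangle\ne0$, and restrict it, or extend it by zero, to the intervals of a nearby point of $\D$. Then $|\langle w,\omega\rangle|^2\le\langle\bar w,M^{-1}w\rangle\langle\omega,M\omega\rangle$, and the last factor tends to zero.
\end{proof}

\subsection{The representation formula}
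Write $\xi^0(s)=\xi(s,0)$, $\eta^0(t)=\eta(0,t)$ and $D=(\xi^0,\eta^0)$. The two scalar components of $D$ are denoted by $D^1,D^2$, so that $\langle D,\omega\rangle$ is a vector in $\R^2$ or $\C^2$. Define Volterra operators by
\[
 (V_1w)(\sigma)=-\int_0^\sigma[\xi^0(\sigma),\xi^0(\sigma')]\,w(\sigma')\,d\sigma',
\]
and $V_2$ in the same way with $\eta^0$. Let $Y$ be the smooth solution, obtained by iteration, of
\begin{equation}\label{eq:Y}
 Y+V_1Y-V_2Y=[\xi^0(\sigma),\eta^0(\tau)],
\end{equation}
where $V_1$ acts on the variable $\sigma$ and $V_2$ on $\tau$. Put $\A=\operatorname{diag}(I+V_1,V_2)$. Comparing kernels block by block, we see that on every rectangle \eqref{eq:Y} gives the operator identity
\begin{equation}\label{eq:id}
 M\A^T-\A M=\Omega,\qquad \Omega\omega:=[D,\langle D,\omega\rangle].
\end{equation}
For $\zeta\ne0,1$ we set
\[
 k_\omega(\zeta)=\langle D,(\A^T-\zeta)^{-1}\omega\rangle.
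\]

\begin{Lemma}\label{lem:nonzero}
At a boundary point of $\D$, the data $D$ are not orthogonal to $\ker M$, and $k_\omega\not\equiv0$ for every non-zero $\omega\in\ker M$.
\end{Lemma}
\begin{proof}
By \eqref{eq:id}, if $\omega\in\ker M$ and $\langle D,\omega\rangle=0$, then $\A^T\omega\in\ker M$. Also, $k_\omega\equiv0$ means that $\langle D,(\A^T)^n\omega\rangle=0$ for all $n\ge0$. So if either assertion failed, $\ker M$ would contain a non-zero $\A^T$-invariant subspace, and hence a complex eigenvector of $\A^T$. The two blocks of $\A^T$ have spectra $\{1\}$ and $\{0\}$, so one component of this eigenvector vanishes. But an element of $\ker M$ with a vanishing component is zero.
\end{proof}

\begin{Theorem}\label{thm:rep}
We have $\D_P=\D$. On this set $(\xi,\eta)=\tilde D$, $h=H$ and
\begin{equation}\label{eq:x1}
 x_1=x_1(P)+2\langle D^1,M^{-1}D^1\rangle+2\langle D^2,M^{-1}D^2\rangle.
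\end{equation}
\end{Theorem}
\begin{proof}
By \eqref{eq:id} we have $\A^TM^{-1}-M^{-1}\A=M^{-1}\Omega M^{-1}$ on $\D$. Evaluate the kernel of the upper right block at the corner $(s,t)$. On the left side the terms $V_1^TK$ and $KV_2$ are integrals over empty intervals, so we get $H(s,t)$. The right side gives $[\tilde D_1,\tilde D_2]$. By Lemma \ref{lem:lin} (1), $\tilde D$ therefore solves \eqref{eq:Dirac} with the given data.

Uniqueness for the Goursat problem gives $(\xi,\eta)=\tilde D$ on $\D\cap\D_P$, and \eqref{eq:x1} follows there from \eqref{eq:spinor} and Lemma \ref{lem:lin} (2). The left side of \eqref{eq:x1} is continuous on $\D_P$ and tends to infinity at its boundary. By Lemmas \ref{lem:lin} (3) and \ref{lem:nonzero}, the right side has the same property on $\D$. Hence the two lower sets coincide.
\end{proof}

\section{Weyl lines of future flat graphs}
In this section we will show that all null rays of a future flat graph have the same spectral data.

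\subsection{The Lax pair and Weyl lines}
For $\lambda\in\C\setminus\{0\}$ put $a=1-\lambda^{-1}$ and $b=\lambda-1$, and consider the system for a $\C^2$-valued function $\Phi$
\begin{equation}\label{eq:Lax}
 \Phi_s=a\,[\xi,\Phi]\,\xi,\qquad \Phi_t=b\,[\eta,\Phi]\,\eta.
\end{equation}
It does not depend on the choice of null coordinates. With $q_1=[\xi,\Phi]$ and $q_2=\lambda[\eta,\Phi]$, the equations \eqref{eq:Dirac} and \eqref{eq:Lax} give
\begin{equation}\label{eq:q}
 \partial_tq_1=hq_2,\qquad\partial_sq_2=hq_1.
\end{equation}
Since $b=\lambda a$, this shows that \eqref{eq:Lax} is compatible, so its solutions exist on all of $\Sigma$. The function $N(\Phi)=\Im(\bar\Phi_1\Phi_2)$ satisfies
\begin{equation}\label{eq:N}
 dN=-\Im a\,\big(|q_1|^2ds+|q_2|^2dt\big).
\end{equation}

Let $\Im\lambda>0$, so that $\Im a>0$. We call $\Phi$ \textit{admissible} at a point if $N(\Phi)\ge0$ there. It is then admissible in the whole past of that point. Along a future causal curve with $x_1\to\infty$, the admissible lines of solutions form nested closed discs in $\C P^1$.

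These discs shrink to one point. Otherwise, by \eqref{eq:N}, there are solutions $\Phi,\Psi$ with $[\Phi,\Psi]=1$ for which $|q_1|^2ds+|q_2|^2dt$ is integrable along the curve. Inserting $\xi=[\xi,\Psi]\Phi-[\xi,\Phi]\Psi$ and the same formula for $\eta$ into \eqref{eq:Lax}, we see from Gronwall's inequality that $\Phi$ and $\Psi$ are bounded. Then $dx_1=2|\xi|^2ds+2|\eta|^2dt$ is integrable, a contradiction.

The limit point is called the \textit{Weyl line} of the curve. Because $h\ne0$, it has $N>0$. Its slope $\Phi_2/\Phi_1$ at a point of the curve is thus a holomorphic map from the upper half-plane to itself, that is, a Herglotz function. For $\Im\lambda<0$ we define the Weyl line by conjugation.

Along a right or left ray parametrized by $x_1$, the system \eqref{eq:Lax} is a canonical system with spectral parameter $a$ or $b$, and with Hamiltonian $\frac12e(\alpha)e(\alpha)^T$ or $\frac12e(\beta)e(\beta)^T$. Both $a$ and $b$ are automorphisms of the upper half-plane. We will use the uniqueness theorem of de Branges: \textit{a Hamiltonian of constant trace on $[0,\infty)$ is determined almost everywhere by that trace and its Weyl function}, see \cite{dB,Rem}. By \eqref{eq:null}, a right or left ray in $\Nil$ is therefore determined by its initial point and the value of its Weyl line at that point, as a function of $\lambda$.

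\subsection{Coincidence of the Weyl lines}
\begin{Theorem}\label{thm:Weyl}
If $\Sigma$ is future flat, then for every non-real $\lambda$ all future null rays have the same Weyl line of solutions of \eqref{eq:Lax}.
\end{Theorem}
\begin{proof}
Since $\Sigma$ is connected, any two null curves are joined by a finite chain of intersecting null curves. It thus suffices to fix $P$ and to find, for $\Im\lambda>0$, a non-zero solution which is admissible on all of $\D=\D_P$. If the horizon is empty, the Weyl line of the diagonal has this property.

Suppose that the horizon is not empty. As $\D$ is a lower set containing the axes, each line $s-t=r$ meets the horizon in exactly one point $P_r=(s(r),t(r))$. Here $s(r)$ is non-decreasing and $t(r)$ is non-increasing. Let $m_r$ be the slope at $P$ of the Weyl line of the diagonal segment ending at $P_r$. We regard it as a function of $\zeta=1/(1-\lambda)$, which also ranges over the upper half-plane. It is enough to prove that $m_r$ does not depend on $r$. Write $M_r$ for $M$ at $P_r$.

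\smallskip
\noindent\textit{Step 1. All vectors $\langle D,\omega\rangle$ with $\omega\in\ker M_r$, $r\in\R$, are parallel.}
Take $p$ from Lemma \ref{lem:vel} and put $\ell(v)=[e(p),v]$. Then $\ell(\xi)\le0\le\ell(\eta)$, so $\partial_s\,\ell(\eta)^2=2h\,\ell(\xi)\ell(\eta)\le0$. By Lemma \ref{lem:lin} (2),
\[
 \langle\ell(D),M^{-1}\ell(D)\rangle\le\int_0^s\ell(\xi^0)^2+\int_0^t\ell(\eta^0)^2,
\]
which is bounded near $P_r$. By Lemma \ref{lem:lin} (3), $\ell(\langle D,\omega\rangle)=0$.

\smallskip
\noindent\textit{Step 2. For $\omega\in\ker M_r$, the vector $k_\omega(\zeta)$ lies on the line of slope $m_r(\zeta)$.}
Let $\Phi$ be the solution with $\Phi(P)=v=(1,m_r(\zeta))$. We have $1/a=1-\zeta$ and $1/b=-\zeta$. Integrating \eqref{eq:Lax} along the axes shows that the Goursat data of $(q_1,q_2)$ are
\[
 w=(1-\zeta)(\A-\zeta)^{-1}[D,v].
\]
By \eqref{eq:q} and Lemma \ref{lem:lin} (1), we get $(q_1,q_2)=\tilde w$. By \eqref{eq:N}, $\langle\bar w,M^{-1}w\rangle\le N(v)/\Im a$ on the segment ending at $P_r$. Hence $0=\langle w,\omega\rangle=(1-\zeta)[k_\omega(\zeta),v]$.

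\smallskip
\noindent\textit{Step 3. A quadratic estimate.}
Let $r<r'$ lie in a fixed compact interval, and put $\delta=r'-r$. Write $P_r=(s,t)$ and $P_{r'}=(s',t')$, so that $\delta=(s'-s)+(t-t')$. Take real unit vectors $\omega\in\ker M_r$ and $\omega'\in\ker M_{r'}$. Extend them by zero to one large rectangle, and let $M$ now be the operator of that rectangle. The functions $F=(I-M)\omega$ and $F'=(I-M)\omega'$ are uniformly bounded, and they agree with $\omega$ and $\omega'$ on the original intervals. Moreover
\[
 M\omega=-(F_11_{\sigma>s},\,F_21_{\tau>t}),\qquad M\omega'=-(F_1'1_{\sigma>s'},\,F_2'1_{\tau>t'}).
\]
The symmetry of $M$ gives
\[
 I_0:=\int_s^{s'}F_1F_1'\,d\sigma=\int_{t'}^tF_2F_2'\,d\tau.
\]
Let $Z$ be either $\A^T$ or $(\A^T-\zeta)^{-1}$. Its $j$-th block is a constant $z_j$ plus an integral operator with bounded kernel which integrates only over larger values of the variable. Thus $Z\omega$ and $Z\omega'$ are supported in the original intervals of $\omega$ and $\omega'$, and
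\begin{equation}\label{eq:Z}
 \langle Z\omega',M\omega\rangle=-z_1I_0+O(\delta^2),\qquad\langle Z\omega,M\omega'\rangle=-z_2I_0+O(\delta^2).
\end{equation}
For $Z=\A^T$ we have $(z_1,z_2)=(1,0)$, and Step 1 and \eqref{eq:id} give
\[
 0=[\langle D,\omega'\rangle,\langle D,\omega\rangle]=\langle Z\omega,M\omega'\rangle-\langle Z\omega',M\omega\rangle=I_0+O(\delta^2).
\]
For $Z=(\A^T-\zeta)^{-1}$, write \eqref{eq:id} as $\Omega=M(\A^T-\zeta)-(\A-\zeta)M$. Then \eqref{eq:Z} and $I_0=O(\delta^2)$ give
\begin{equation}\label{eq:quad}
 [k_{\omega'}(\zeta),k_\omega(\zeta)]=\langle Z\omega',\Omega Z\omega\rangle=\langle Z\omega',M\omega\rangle-\langle Z\omega,M\omega'\rangle=O(\delta^2).
\end{equation}
This is uniform in $r,r',\omega,\omega'$, and for $\zeta$ in compact subsets of the upper half-plane.

\smallskip
\noindent\textit{Step 4. Conclusion.}
Let $k^1_\omega$ be the first component of $k_\omega$. By Step 2, the left side of \eqref{eq:quad} equals $k^1_{\omega'}k^1_\omega(m_r-m_{r'})$. By Lemma \ref{lem:nonzero}, $k_\omega^1\not\equiv0$.

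As $r$ ranges over the compact interval, the unit vectors of $\ker M_r$ form a compact subset of $L^2$, because the functions $F$ are bounded and equicontinuous. The $k^1_\omega$ therefore form a compact family of non-zero holomorphic functions. Fix a closed disc in the upper half-plane with center $\zeta_0$. The $|k^1_\omega|$ are uniformly bounded on it, and their maxima on the concentric disc of half the radius have a positive lower bound. By the Poisson-Jensen inequality, the means of $\log|k^1_\omega|$ over the boundary circle are uniformly bounded from below.

Since $\log|m_r-m_{r'}|$ is subharmonic, \eqref{eq:quad} now yields
\[
 |m_r(\zeta_0)-m_{r'}(\zeta_0)|\le C|r-r'|^2.
\]
Hence $m_r(\zeta_0)$ is constant in $r$. This completes the proof.
\end{proof}

We denote the value at $P$ of the common Weyl line by $L^+(P,\lambda)\subset\C^2$. For a past flat graph we obtain $L^-(P,\lambda)$ by means of $\rho$. On $L^-$ the sign of $N$ is opposite to that of $\Im\lambda$.

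\subsection{Positive spectral parameters}
\begin{Proposition}\label{prp:real}
Let $\Sigma$ be future flat. Then $L^+(P,\cdot)$ extends holomorphically across $(0,1)$ and $(1,\infty)$, where it is spanned by $e(\theta)$ with $\theta\in[\alpha,p]$ and $\theta\in[p,\beta]$, respectively. Moreover, the Abresch-Rosenberg differential is non-negative.
\end{Proposition}
\begin{proof}
For real $\lambda$, the angle $\theta$ of a real solution of \eqref{eq:Lax} satisfies
\begin{equation}\label{eq:theta}
 \theta_s=-a|\xi|^2\sin^2(\theta-\alpha),\qquad\theta_t=-b|\eta|^2\sin^2(\beta-\theta).
\end{equation}
Let $\Phi_n$ be the solution which equals $e(p)$ at the point $t=n$ of the left ray from $P$. For non-real $\lambda$, the line of $\Phi_n(P)$ converges to $L^+(P,\lambda)$. For $0<\lambda<1$ we have $0<-b<1$, while $\alpha_t=|\eta|^2\sin^2(\beta-\alpha)$. Comparison backwards from $t=n$ shows that the angle of $\Phi_n$ stays in $[\alpha,p]$.

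Rotate $\R^2$ so that the directions in $[\alpha(P),p]$ have bounded slopes. The slopes of $\Phi_n(P)$ are then holomorphic on $(\C\setminus\R)\cup(0,1)$ and omit all large real values. By Montel's theorem they converge on this domain, which proves the assertion for $(0,1)$. For $\lambda>1$ we have $0<a<1$, and we argue in the same way with $\beta$ on the right ray.

By analytic continuation, for each $\lambda\in(0,1)$ the lines $L^+$ are spanned by a solution on $\Sigma$, with angle $\theta^\lambda\in[\alpha,p]$. By \eqref{eq:theta}, $\theta^\lambda$ is non-decreasing along each right curve, and there
\[
 \int|\xi|^2\sin^2(\theta^\lambda-\alpha)\,ds\le\frac{\pi}{\lambda^{-1}-1}.
\]
As $0\le\theta^\lambda-\alpha\le p-\alpha<\pi$, we get $\theta^\lambda\to\alpha$ locally in measure when $\lambda\to0$. Hence $\alpha_s\ge0$. Letting $\lambda\to\infty$ on left curves gives $\beta_t\le0$ in the same way.
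\end{proof}

Applying $\rho$, we see that for $\lambda>0$, $\lambda\ne1$, the line $L^-$ of a past flat graph has its angle in $[\beta-\pi,\alpha]$.

\section{Bernstein type theorems}
In this section we will treat the case of equality in Theorem \ref{thm:ineq}.

\subsection{Unique continuation}
\begin{Lemma}\label{lem:unique}
Let $\Sigma$ and $\Sigma'$ be future flat graphs with a common point $P$ at which their lines $L^+$ agree for all non-real $\lambda$. Then they coincide on $J^+(P)$. If they are entire and flat, and the lines $L^-$ also agree at $P$, then $\Sigma=\Sigma'$.
\end{Lemma}
\begin{proof}
By Theorem \ref{thm:Weyl} and the theorem of de Branges, both future rays from $P$ are common to the two graphs. Thus the lines $L^+$ agree at every point of the right ray. The left rays from these points are then common as well, and they cover $J^+(P)$.

In the second case the two complete null curves through $P$ are common. If a complete null curve is common, then $L^+$ and $L^-$ agree along it, so every null curve crossing it is common. Every null curve is reached by a finite chain of such crossings.
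\end{proof}

\begin{Theorem}\label{thm:unique}
An entire timelike minimal graph with ends $c_-=c_+$ has non-negative Abresch-Rosenberg differential. Two such graphs which have the same Cauchy data on a half-line of $\{x_1=0\}$ coincide. Both statements hold more generally for flat entire graphs.
\end{Theorem}
\begin{proof}
The graphs are flat by Theorem \ref{thm:ineq}, so the first assertion is Proposition \ref{prp:real}. Two solutions of \eqref{eq:min} with the same data on a half-line agree on its domain of dependence. This domain contains one future and one past null ray from the endpoint. Hence $L^+$ and $L^-$ agree at the endpoint, and Lemma \ref{lem:unique} applies.
\end{proof}

\subsection{Characterization of the model graphs}
\begin{Theorem}\label{thm:Bernstein}
Let $\Sigma$ be an entire timelike minimal graph in $\Nil$ with ends $c_-=c_+$. Assume that at one of the ends $G(0,x_2)$ differs from its limit by $O(e^{-\epsilon|x_2|})$ for some $\epsilon>0$. Then $\Sigma$ is a left translate of $\Pc_{c_+}$.
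\end{Theorem}
\begin{proof}
Using $\rho$, we may assume that the end is $x:=x_2\to+\infty$. Put $\lambda=\kappa^2$ and
\[
 L(x,\kappa)=\begin{cases}L^+((0,x),\kappa^2)&\text{if }\Re\kappa>0,\\ L^-((0,x),\kappa^2)&\text{if }\Re\kappa<0.\end{cases}
\]
By Proposition \ref{prp:real}, this is holomorphic away from the imaginary axis and $\pm1$. For non-real $\kappa$, the sign of $N$ on $L$ is that of $\Im\kappa$. We will continue $L$ across the imaginary axis.

On $\{x_1=0\}$ the system \eqref{eq:Lax} becomes
\[
 \frac{d\Phi}{dx}=\frac{a\,[e(\alpha),\Phi]\,e(\alpha)-b\,[e(\beta),\Phi]\,e(\beta)}{2(\cos2\alpha-\cos2\beta)}=:B(x,\kappa)\Phi.
\]
Let $\alpha_0,\beta_0,B_0$ be the limits of $\alpha,\beta,B$ as $x\to\infty$. The vector $v(\kappa)=e(\alpha_0)+\kappa e(\beta_0)$ is an eigenvector of $B_0$ with eigenvalue $\mu(\kappa)=\mu_0(\kappa-\kappa^{-1})$, where $\mu_0>0$ is a constant. The other eigenvector is $v(-\kappa)$.

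Consider the model graph with the angles $\alpha_0,\beta_0$ at $x_1=0$. Its angles do not depend on $x$, so neither does its line $L$, which is thus an eigenline of $B_0$. Since $N(v(\kappa))=\sin(\beta_0-\alpha_0)\Im\kappa$, this line is $\C v(\kappa)$. By the analogue of \eqref{eq:conv} at $+\infty$, in both time directions, the Hamiltonians of the rays from $(0,x)$ converge locally uniformly to those of the model. Hence their nested discs converge, and for $\kappa$ neither real nor imaginary
\begin{equation}\label{eq:Llim}
 L(x,\kappa)\to\C v(\kappa)\quad\text{as }x\to\infty.
\end{equation}

We have $B-B_0=O(e^{-\epsilon x})$, locally uniformly in $\kappa\ne0$. On the set $U=\{\kappa\ne0\mid2\Re\mu(\kappa)<\epsilon\}$, the Volterra equation
\[
 j(x)=v(\kappa)-\int_x^\infty e^{(B_0-\mu)(x-y)}\big(B(y)-B_0\big)j(y)\,dy
\]
therefore has a solution which is holomorphic in $\kappa$, and $J=e^{\mu x}j$ is a non-zero solution of $d\Phi/dx=B\Phi$. If $\Re\mu<0$, then the direction of every solution independent of $J$ tends to $\C v(-\kappa)$, by Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}. So \eqref{eq:Llim} gives $L=\C J$ on a non-empty open subset of each of $U\cap\{\Re\kappa>0\}$ and $U\cap\{\Re\kappa<0\}$. These two sets are connected, and $U$ contains $\pm1$ and the punctured imaginary axis. Thus $L(x,\cdot)$ extends to a holomorphic map $\C\setminus\{0\}\to\C P^1$.

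Fix $x$. Rotate $\R^2$ so that a direction strictly between $\beta-\pi$ and $\alpha$ has infinite slope, and let $m(\kappa)$ be the slope of $L$. This is a non-constant Herglotz function, meromorphic on $\C\setminus\{0\}$ and real on the real axis. On the positive axis its angle lies in $[\alpha,\beta]$, so $m$ is bounded there. On the negative axis its angle is strictly increasing within $[\beta-\pi,\alpha]$, so $m$ has at most one pole. Boundedness on the positive axis excludes both a mass at $0$ and a linear term in the Herglotz representation. Hence $m$ is a M\"obius transformation.

Approaching $0$ and $\infty$ along both real half-axes, we see that $L(0)$ and $L(\infty)$ have the angles $\alpha$ and $\beta$. Therefore $L(x,\kappa)=\C\big(e(\alpha)+r\kappa\,e(\beta)\big)$ for some $r>0$. At $\kappa=\pm1$ we have $B\equiv0$, so $L(x,\pm1)=\C v(\pm1)$. These two lines are perpendicular, which forces $r=1$. Thus $L^\pm$ at $(0,x)$ are the Weyl lines of the model graph tangent to $\Sigma$ there, and Lemma \ref{lem:unique} completes the proof.
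\end{proof}

\subsection{Compactly supported perturbations}
\begin{Theorem}\label{thm:compact}
Let $\Sigma$ be a timelike minimal graph over $\{x_1\ge0\}$ such that $G(0,x_2)$ is constant for $x_2\ge X$ and for $x_2\le-X$. If $c_-=c_+$, then $\Sigma$ is part of a model graph. In particular, a nontrivial compactly supported perturbation of the Cauchy data of $\Pc_c$, of any size, generates no timelike minimal graph over $\{x_1\ge0\}$ and none over $\{x_1\le0\}$.
\end{Theorem}
\begin{proof}
Put $P_\pm=(0,\pm X)$, and let $\Sigma_\pm$ be the model graphs with the Cauchy data of $\Sigma$ on the two half-lines. The right ray from $P_+$ is common to $\Sigma$ and $\Sigma_+$, and the left ray from $P_-$ is common to $\Sigma$ and $\Sigma_-$. By Theorem \ref{thm:ineq} and Lemma \ref{lem:unique}, $\Sigma=\Sigma_\pm$ on $J^+(P_\pm)$.

By \eqref{eq:modelnull} and $c_-=c_+$, the left ray from $P_+$ meets the right ray from $P_-$ at some point $P$. Then $\Sigma_+$ and $\Sigma_-$ agree on $J^+(P)$, and so they are equal by analyticity. Hence $\Sigma=\Sigma_+$ outside the triangle $P_-PP_+$ and on its two null sides. Uniqueness for the Goursat problem for \eqref{eq:Dirac}, solved backwards from $P$, gives equality inside. For $\{x_1\le0\}$ apply $\rho$.
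\end{proof}

\subsection{Graphs over a vertical plane}
In the coordinates $(x_1,x_2,y)$ with $y=x_3-\frac12x_1x_2$, we have $E_2=\partial_{x_2}$. We call $x_2=w(x_1,y)$, $(x_1,y)\in\R^2$, an \textit{entire horizontal graph}. The vertical planes $x_2=c_0x_1+{\rm const}$ with $|c_0|<1$ are timelike minimal examples. In this setting no spectral theory is needed.

\begin{Theorem}\label{thm:horizontal}
An entire timelike minimal horizontal graph is a vertical plane if $w=c_0x_1+o(x_1)$ uniformly in $y$ as $x_1\to+\infty$, or if its Cauchy data at $x_1=0$ agree with those of a vertical plane outside a compact set.
\end{Theorem}
\begin{proof}
The null directions can again be written as \eqref{eq:null}, and \eqref{eq:angle} holds, since its derivation does not use the sign of $h$. Transversality to $E_2$ means $\sin2\alpha+\sin2\beta\ne0$. We label the two families and choose the angles so that $|\beta-\alpha|<\pi/2$ and $0<\alpha+\beta<\pi$. Along a null curve, $|dx_2/dx_1|\le1$ and $|dy/dx_1+x_2|\le1$, so the curve is defined for all $x_1$.

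As in Lemma \ref{lem:vel}, $\alpha$ converges along left curves and $\beta$ along right curves, while $\beta-\alpha\to0$ along a sequence. The limit $p$ thus lies in $[0,\pi/2]$, and the velocity is $\cos2p$. Under the first hypothesis all velocities are equal. Under the second, every null curve is trapped in the $y$-direction between two null rays of the plane. Since $y=-\frac12x_1^2\cos2p+o(x_1^2)$, all velocities are again equal. Hence $\alpha\le p\le\beta$ everywhere, with one fixed $p$.

Suppose that $\alpha<p$ at some point. Backwards along the left curve through it, $\beta-\alpha$ stays above a positive constant. Then \eqref{eq:angle} forces $\alpha\to-\infty$, which is impossible. So $\alpha\equiv p$, and \eqref{eq:angle} gives $\beta\equiv p$. The surface is a vertical plane.
\end{proof}

\section{Examples}\label{sc:ex}
In this section we will show that the inequality of Theorem \ref{thm:ineq} is sharp, and that the model graphs are not rigid under bounded perturbations of the Cauchy data.

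\subsection{Entire graphs with prescribed ends}
\begin{Theorem}\label{thm:exist}
Let $g:\R\to(-1,1)$ be smooth with $0\le g'<1/2$. Then the Cauchy data
\[
 u(0,x_2)=0,\qquad u_{x_1}(0,x_2)=g(x_2)-x_2/2
\]
generate an entire timelike minimal graph, on which $G(0,\cdot)=(g,0)$ and $c(0,\cdot)=g$.
\end{Theorem}
\begin{proof}
The local solution is odd in $x_1$, so we consider $x_1\ge0$. On the initial line $\beta=\alpha+\pi/2$ and $g=-\sin2\alpha$. Then \eqref{eq:angle} gives $Q=|\xi|^4(1-2g')$ and $R=|\eta|^4(1-2g')$ there. Choose the null coordinates so that $Q=R=1$ and the initial line is $s+t=0$. On this line
\[
 h=(1-2g')^{-1/2}\ge1,\qquad W=\sqrt{1-g^2}>0,
\]
and by symmetry $\partial_s+\partial_t$ annihilates $h$ and $W$.

We have $W=(\xi_1\eta_2+\xi_2\eta_1)/h$, $\xi_s=(h_s\xi+\eta)/h$ and $\eta_t=(h_t\eta+\xi)/h$. Together with \eqref{eq:Dirac} these give
\[
 (\log h)_{st}=h^2-h^{-2},\qquad W_{st}=2(h^2+h^{-2})W.
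\]
Both equations have the form $z_{st}=Vz$ with $V>0$, for $z=\log h$ and $z=W$. Iterating d'Alembert's formula shows that $h\ge1$, and that $W$ is bounded below by its minimum on the base of the backward characteristic triangle.

By \eqref{eq:Dirac}, the $x_1$-derivatives of $\log|\xi|$ along left curves and of $\log|\eta|$ along right curves are at most $1/4$ in absolute value. Hence, on bounded sets and as long as the solution exists, $|\xi|$ and $|\eta|$ are bounded above and away from zero. The functions $\sin(\beta-\alpha)=h/(|\xi||\eta|)$ and $\sin(\alpha+\beta)=W\sin(\beta-\alpha)$ are then bounded away from zero. Finally $\alpha_s=|\xi|^{-2}$, $\beta_t=-|\eta|^{-2}$ and \eqref{eq:angle} bound the derivatives of the angles. So $u$ is bounded in $C^2$ and \eqref{eq:min} is uniformly hyperbolic on bounded sets. The solution therefore continues for all time.
\end{proof}

Taking $g$ equal to $c_-$ and $c_+$ outside a long fixed interval gives the infinite dimensional family announced in the introduction. In particular, unique continuation fails when $c_-<c_+$.

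\subsection{Periodic flat graphs}
For $u=x_1(g(x_2)-x_2/2)$ we have $G=(g,x_1(g'-1))$, and \eqref{eq:min} reduces to
\[
 (1-g^2)g''+g(1-g')(1-2g')=0.
\]
This equation is reversible under $g(x)\mapsto-g(-x)$, and its linearization at $0$ is $g''+g=0$. Hence all its small solutions are periodic. They give entire timelike minimal graphs whose Cauchy data are uniformly close to those of $\Pc_0$. On their null curves $dx_2/dx_1=O(1/|x_1|)$, so they are flat. They are not model graphs unless $g\equiv0$.

\appendix
\section{Timelike constant mean curvature graphs in $\Min$}\label{sc:app}
We use the duality of \cite{KK} in its form for graphs, compare \cite{Lee}. Give $\Min$ the metric $-dx_1^2+dx_2^2+dx_3^2$. By \eqref{eq:min} there is a function $v$ with $dv=(G_2dx_1+G_1dx_2)/W$. It satisfies $1-v_{x_1}^2+v_{x_2}^2=W^{-2}$, and the identity $\partial_{x_2}G_1-\partial_{x_1}G_2=1$ becomes
\begin{equation}\label{eq:cmc}
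 \partial_{x_2}\frac{v_{x_2}}{\sqrt{1-v_{x_1}^2+v_{x_2}^2}}-\partial_{x_1}\frac{v_{x_1}}{\sqrt{1-v_{x_1}^2+v_{x_2}^2}}=1.
\end{equation}
Thus the graph of $v$ is timelike with constant mean curvature $1/2$. The construction is reversible up to additive constants. We have $c=v_{x_2}/\sqrt{1+v_{x_2}^2}$, and the model graphs correspond to the hyperbolic cylinders whose rulings are orthogonal to the $x_1$-axis. Theorems \ref{thm:ineq}, \ref{thm:unique}, \ref{thm:Bernstein} and \ref{thm:compact} therefore give the following.

\begin{Theorem}
Let $v$ be an entire timelike solution of \eqref{eq:cmc} whose gradient on $\{x_1=0\}$ has limits at both ends, with timelike limiting planes. Then
\[
 v_{x_2}(0,-\infty)\le v_{x_2}(0,+\infty).
\]
If equality holds, then among such solutions $v$ is determined by its Cauchy data on any half-line, and its graph is a hyperbolic cylinder if one of the limits is approached exponentially. No nontrivial compactly supported perturbation of the Cauchy data of $v=-\sqrt{1+x_1^2}$ extends to a timelike solution on $\{x_1\ge0\}$.
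\end{Theorem}

\end{document}
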